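# Row Sampling via a Non-Commutative Bernstein Bound, Without Trace Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, self-contained proof of the subspace sampling theorem of Magdon-Ismail (2010), with its original constants. The theorem says that the Gram matrix of $\mathrm A\in\mathbb R^{m\times d}$ can be approximated in the spectral norm from a sample of rows whose size is nearly linear in the stable rank of A. The usual proofs rest on the Golden–Thompson inequality, on Lieb's concavity theorem, or on some other trace inequality. We use none of these. We bound the expectation of a product of random matrices by applying its factors to a vector one at a time, which needs only the Cauchy–Schwarz inequality. The scalar proof of Bernstein's bound then goes through for matrices.

## 1 Introduction

Sampling a few rows of a tall matrix is a standard way to speed up matrix multiplication, low rank reconstruction and $\ell_2$ regression (Frieze *et al.*, 1998; Drineas *et al.*, 2006; Rudelson and Vershynin, 2007; Magen and Zouzias, 2010). Magdon-Ismail (2010) derived guarantees for all three tasks from one theorem on sampling orthonormal subspaces. The reduction of that theorem to a non-commutative Bernstein bound is a short variance calculation. The difficulty lies in the Bernstein bound, because $e^{\mathrm X+\mathrm Y}$ does not factor when X and Y do not commute.

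There are several known ways around this. Magdon-Ismail, like Gross (2011) and Recht (2011), follows Ahlswede and Winter (2002). Their argument needs the Golden–Thompson inequality, which is in turn proved from the Lie–Trotter formula and a trace inequality for powers of products (see Oliveira, 2010). Tropp (2012) uses Lieb's concavity theorem; see Tropp (2026) for a current survey. Rudelson (1999) uses symmetrization and the non-commutative Khintchine inequality. Oliveira (2010) and Tropp (2015) made this last route elementary, using the Golden–Thompson inequality and an arithmetic-geometric mean trace inequality respectively, at some cost in the constants. Mackey *et al.* (2014) combine exchangeable pairs, a mean value trace inequality and a differential inequality for the trace of the exponential.

We do not try to factor the exponential. We expand it into products of the summands, and show that the expectation of each product obeys the same bound as in the scalar case, *whatever the order of the factors* (Lemma 3). This is the only place where non-commutativity is confronted. The proof uses no trace inequality, no symmetrization and no differentiation of matrix functions, and it loses nothing in the constants.

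The closest earlier ideas are the following. Haagerup and Thorbjørnsen (1999) and Buchholz (2001) bound matrix moments one pairing at a time, and so compare them with scalar moments. Bandeira *et al.* (2026) let a Gaussian matrix act on random vectors and split this action into creation and annihilation operators; claims (ii) and (iii) in the proof of Lemma 3 are bounds for operators of this kind. They also announce Bernstein-type inequalities by operator methods, in forthcoming work which we have not seen. Heidary (2026) uses an operator representation to analyze sparse subspace embeddings. Our contribution is the direct bound on a single product, and the resulting proof of the sampling theorem, which we have not found in the literature. The tail bounds themselves are known.

### 1.1 Basic Notation

Throughout, $\epsilon,\delta\in(0,1)$ and $\beta\in(0,1]$. We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_F$ for the Frobenius norm. The stable rank of $\mathrm A\ne\mathbf 0$ is $\rho(\mathrm A)=\|\mathrm A\|_F^2/\|\mathrm A\|^2\ge1$. The $t^{\rm th}$ row of A is $\mathbf a_t^{\mathrm T}$, and similarly for other letters. A matrix U is *orthonormal* if $\mathrm U^{\mathrm T}\mathrm U=\sum_t\mathbf u_t\mathbf u_t^{\mathrm T}=\mathrm I$. For symmetric matrices, $\mathrm A\preceq\mathrm B$ means that $\mathrm B-\mathrm A$ is positive semidefinite.

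**Row-Sampling Matrices** Given positive probabilities $p_1,\dots,p_m$ summing to one, draw indices $t_1,\dots,t_r$ independently according to them. The row-sampling matrix $\mathrm Q\in\mathbb R^{r\times m}$ has $j^{\rm th}$ row $\mathbf e_{t_j}^{\mathrm T}/\sqrt{rp_{t_j}}$, where $\mathbf e_t$ is a standard basis vector. Thus

$$\mathrm A^{\mathrm T}\mathrm Q^{\mathrm T}\mathrm Q\mathrm A=\frac1r\sum_{j=1}^r\frac{\mathbf a_{t_j}\mathbf a_{t_j}^{\mathrm T}}{p_{t_j}}.\tag{1}$$

### 1.2 Statement of Results

The main result is Theorem 2 of Magdon-Ismail (2010).

**Theorem 1** (Symmetric Subspace Sampling)**.** *Consider an orthonormal $\mathrm U\in\mathbb R^{m\times d}$ and a positive diagonal $\mathrm S\in\mathbb R^{d\times d}$. Suppose that*

$$p_t\ge\beta\,\frac{\mathbf u_t^{\mathrm T}\mathrm S^2\mathbf u_t}{\operatorname{trace}(\mathrm S^2)}\quad\text{for all }t,\tag{2}$$

*and that $r\ge\frac{4\rho(\mathrm S)}{\beta\epsilon^2}\ln\frac{2d}\delta$. Then the bound*

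$$\|\mathrm S^2-\mathrm S\mathrm U^{\mathrm T}\mathrm Q^{\mathrm T}\mathrm Q\mathrm U\mathrm S\|\le\epsilon\|\mathrm S\|^2$$

*fails with probability at most $\delta$.*

It implies the two-subspace version, which is Theorem 3 of that paper.

**Theorem 2** (Asymmetric Subspace Sampling)**.** *Consider orthonormal $\mathrm W\in\mathbb R^{m\times d_1}$ and $\mathrm V\in\mathbb R^{m\times d_2}$, and positive diagonal $\mathrm S_i\in\mathbb R^{d_i\times d_i}$ with stable ranks $\rho_i$, $i=1,2$. Suppose that, for all $t$,*

$$p_t\ge\frac{\beta}{\rho_1+\rho_2}\left(\frac{\|\mathrm S_1\mathbf w_t\|^2}{\|\mathrm S_1\|^2}+\frac{\|\mathrm S_2\mathbf v_t\|^2}{\|\mathrm S_2\|^2}\right),$$

*and that $r\ge\frac{8(\rho_1+\rho_2)}{\beta\epsilon^2}\ln\frac{2(d_1+d_2)}\delta$. Then the bound*

$$\|\mathrm S_1\mathrm W^{\mathrm T}\mathrm V\mathrm S_2-\mathrm S_1\mathrm W^{\mathrm T}\mathrm Q^{\mathrm T}\mathrm Q\mathrm V\mathrm S_2\|\le\epsilon\|\mathrm S_1\|\|\mathrm S_2\|$$

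*fails with probability at most $\delta$.*

The algorithms in that paper for estimating the sampling probabilities are a separate matter, which we do not revisit.

### 1.3 Paper Outline

Section 2 proves the Bernstein bound from scratch, and Section 3 applies it to row sampling. The whole proof of Theorem 1 consists of Lemma 3, Theorem 4 and the first part of Lemma 5. Section 4 records the consequence for matrix multiplication.

## 2 Probabilistic Tail Inequalities

Let $\mathrm X_1,\dots,\mathrm X_r$ be independent, symmetric $d\times d$ random matrices, and let $s,\gamma>0$ be such that

$$\mathbb E[\mathrm X_i]=\mathbf 0,\qquad\|\mathrm X_i\|\le\gamma,\qquad\|\mathbb E[\mathrm X_i^2]\|\le s^2.$$

For scalars, Bernstein's argument starts by bounding the $n^{\rm th}$ moment of each summand by $\mu_n$, where

$$\mu_0=1,\qquad\mu_1=0,\qquad\mu_n=s^2\gamma^{n-2}\quad(n\ge2).$$

These bounds still multiply for matrices.

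**Lemma 3** (Product Lemma)**.** *If each index $i$ occurs $n_i$ times in the sequence $i_1,\dots,i_k$, then*

$$\|\mathbb E[\mathrm X_{i_k}\cdots\mathrm X_{i_1}]\|\le\mu_{n_1}\cdots\mu_{n_r}.$$

**Remarks.** Let $\mathbb E_i$ denote the average over $\mathrm X_i$ with the other matrices held fixed. The idea is to apply the factors to a fixed vector, and to average over each matrix as soon as it has been used for the last time. For example,

$$\mathbb E[\mathrm X_1\mathrm X_2\mathrm X_1\mathrm X_2]\,\mathbf y=\mathbb E_1\big[\mathrm X_1\,\mathbb E_2[\mathrm X_2\mathrm X_1\mathrm X_2\,\mathbf y]\big].$$

The first and last uses of a matrix each cost a factor $s$. Only the uses in between cost $\gamma$.

*Proof.* For a random vector $\mathbf y$ which is a bounded function of $\mathrm X_1,\dots,\mathrm X_r$, let $\|\mathbf y\|_{L_2}=(\mathbb E\|\mathbf y\|^2)^{1/2}$. We claim:

$$\begin{aligned}
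&(i)&&\|\mathrm X_i\mathbf y\|_{L_2}\le\gamma\|\mathbf y\|_{L_2};\\
&(ii)&&\|\mathrm X_i\mathbf y\|_{L_2}\le s\|\mathbf y\|_{L_2}\quad\text{if }\mathbf y\text{ does not depend on }\mathrm X_i;\\
&(iii)&&\|\mathbb E_i[\mathrm X_i\mathbf y]\|_{L_2}\le s\|\mathbf y\|_{L_2}.
\end{aligned}$$

Claim (i) is immediate. Claim (ii) holds because, for such $\mathbf y$, we have $\mathbb E_i\|\mathrm X_i\mathbf y\|^2=\mathbf y^{\mathrm T}\mathbb E[\mathrm X_i^2]\mathbf y\le s^2\|\mathbf y\|^2$. For (iii), let $\mathbf z=\mathbb E_i[\mathrm X_i\mathbf y]$. Then

$$\|\mathbf z\|_{L_2}^2\overset{(a)}=\mathbb E[(\mathrm X_i\mathbf z)^{\mathrm T}\mathbf y]\overset{(b)}\le s\|\mathbf z\|_{L_2}\|\mathbf y\|_{L_2}.$$

Here (a) holds because $\mathbf z$ does not depend on $\mathrm X_i$ and $\mathrm X_i$ is symmetric, and (b) is Cauchy–Schwarz followed by (ii) for $\mathbf z$.

If some $n_i=1$, then applying $\mathbb E_i$ to the product gives $\mathbf 0$, and we are done. Otherwise, fix a unit vector $\mathbf y_0$, and for $j=1,\dots,k$ define

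$$\mathbf y_j=\begin{cases}\mathbb E_{i_j}[\mathrm X_{i_j}\mathbf y_{j-1}]&\text{if }i_j\notin\{i_{j+1},\dots,i_k\};\\ \mathrm X_{i_j}\mathbf y_{j-1}&\text{otherwise.}\end{cases}$$

No factor applied after $\mathbb E_i$ involves $\mathrm X_i$, so all the averages can be moved to the outside. Hence $\mathbf y_k=\mathbb E[\mathrm X_{i_k}\cdots\mathrm X_{i_1}]\,\mathbf y_0$.

Now follow $\|\mathbf y_j\|_{L_2}$ as $j$ increases. When $\mathrm X_i$ is first used, the current vector does not yet depend on it, so by (ii) the norm is multiplied by at most $s$. At its last use the factor is at most $s$, by (iii). At each of its other $n_i-2$ uses the factor is at most $\gamma$, by (i). Thus $\|\mathbf y_k\|\le\mu_{n_1}\cdots\mu_{n_r}$. ■

The rest is the classical scalar calculation, with the trace used as in Ahlswede and Winter (2002) to detect a large eigenvalue.

**Theorem 4** (Non-commutative Bernstein)**.** *The sum $\mathrm Z=\mathrm X_1+\dots+\mathrm X_r$ satisfies*

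$$\mathbb P[\|\mathrm Z\|>r\epsilon]\le2d\exp\left(\frac{-r\epsilon^2}{2s^2+2\gamma\epsilon/3}\right).$$

*Proof.* Let $0<\theta<3/\gamma$. Since Z is bounded, we may take expectations of the exponential series term by term:

$$\begin{aligned}
\|\mathbb E\,e^{\pm\theta\mathrm Z}\|&\overset{(a)}\le\sum_{k\ge0}\frac{\theta^k}{k!}\sum_{n_1+\dots+n_r=k}\frac{k!}{n_1!\cdots n_r!}\,\mu_{n_1}\cdots\mu_{n_r}\\
&=\Big(\sum_{n\ge0}\frac{\theta^n\mu_n}{n!}\Big)^r\overset{(b)}\le\exp\left(\frac{rs^2\theta^2}{2(1-\gamma\theta/3)}\right)=:M.
\end{aligned}\tag{3}$$

In (a) we multiply out $\mathrm Z^k$ and apply Lemma 3 to each product. In (b) we use $n!\ge2\cdot3^{n-2}$ for $n\ge2$, sum the geometric series, and use $1+x\le e^x$.

The eigenvalues of $e^{\theta\mathrm Z}$ and $e^{-\theta\mathrm Z}$ are positive, and one of them is $e^{\theta\|\mathrm Z\|}$. Therefore

$$\mathbb E\,e^{\theta\|\mathrm Z\|}\le\operatorname{trace}\big(\mathbb E\,e^{\theta\mathrm Z}+\mathbb E\,e^{-\theta\mathrm Z}\big)\le2dM.\tag{4}$$

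Markov's inequality gives $\mathbb P[\|\mathrm Z\|>r\epsilon]\le2dMe^{-\theta r\epsilon}$. To finish, take $\theta=\epsilon/(s^2+\gamma\epsilon/3)$, for which $M=e^{\theta r\epsilon/2}$. ■

## 3 Orthonormal Sampling Lemmas

It remains to find $s$ and $\gamma$ for row sampling. This is the calculation of Magdon-Ismail (2010), written in the semidefinite order. Let $\rho=\rho(\mathrm S)$, let $\kappa=\|\mathrm S\|\|\mathrm S^{-1}\|$, and write

$$P=\mathbb P\big[\|\mathrm S^2-\mathrm S\mathrm U^{\mathrm T}\mathrm Q^{\mathrm T}\mathrm Q\mathrm U\mathrm S\|>\epsilon\|\mathrm S\|^2\big].$$

**Lemma 5.** *Under (2), for every $r\ge1$,*

$$P\le2d\exp\left(\frac{-r\beta\epsilon^2}{(2+2\epsilon/3)\rho}\right).\tag{5}$$

*If $d\ge2$, then also*

$$P\le2d\exp\left(\frac{-r\epsilon^2}{2(\rho/\beta-\kappa^{-4})+2\epsilon(\rho/\beta-\kappa^{-2})/3}\right).\tag{6}$$

**Remarks.** Since $2+2\epsilon/3\le4$, **Theorem 1 follows from (5)**.

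The refinement (6) is the sharper bound in Lemma 15 of Magdon-Ismail (2010). The condition $d\ge2$ is not stated there, but it is needed. Take $\mathrm U=[1,0]^{\mathrm T}$, $\mathrm S=1$, $p_1=\beta$, $r=1$ and $\epsilon=\frac12$. Then $P\ge1-\beta$, while the right side of (6) is exponentially small in $1/(1-\beta)$ as $\beta\to1$.

*Proof.* Rescale so that $\|\mathrm S\|=1$, and let $\lambda=\rho/\beta\ge1$. Let $\mathbf x$ equal $\mathrm S\mathbf u_t/\sqrt{p_t}$ with probability $p_t$. Then $\mathbb E[\mathbf x\mathbf x^{\mathrm T}]=\mathrm S^2$, and $\|\mathbf x\|^2\le\lambda$ by (2). So $\mathrm X=\mathbf x\mathbf x^{\mathrm T}-\mathrm S^2$ has mean zero, and

$$-\mathrm I\preceq\mathrm X\preceq\lambda\mathrm I-\mathrm S^2,\qquad\mathbf 0\preceq\mathbb E[\mathrm X^2]=\mathbb E\big[\|\mathbf x\|^2\mathbf x\mathbf x^{\mathrm T}\big]-\mathrm S^4\preceq\lambda\mathrm S^2-\mathrm S^4.\tag{7}$$

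By (1), $\mathrm S\mathrm U^{\mathrm T}\mathrm Q^{\mathrm T}\mathrm Q\mathrm U\mathrm S-\mathrm S^2$ is the average of $r$ independent copies of X. Theorem 4 with $s^2=\gamma=\lambda$ gives (5).

If $d\ge2$, then $\lambda\ge\operatorname{trace}(\mathrm S^2)\ge1+\kappa^{-2}$. The diagonal entries of S lie in $[\kappa^{-1},1]$, so (7) allows $\gamma=\lambda-\kappa^{-2}$ and $s^2=\lambda-\kappa^{-4}$. This gives (6). ■

For two subspaces, we follow Magdon-Ismail (2010) in placing the two matrices side by side.

*Proof.* (of Theorem 2) Rescale so that $\|\mathrm S_1\|=\|\mathrm S_2\|=1$. Let $\mathrm C=[\mathrm W\mathrm S_1\ \ \mathrm V\mathrm S_2]$ have the compact singular value decomposition (SVD) $\mathrm C=\mathrm U\mathrm S\mathrm R^{\mathrm T}$, where S has order at most $d_1+d_2$. Comparing row norms,

$$\mathbf u_t^{\mathrm T}\mathrm S^2\mathbf u_t=\|\mathrm S_1\mathbf w_t\|^2+\|\mathrm S_2\mathbf v_t\|^2,\qquad\operatorname{trace}(\mathrm S^2)=\rho_1+\rho_2,$$

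so (2) holds. Since $\mathrm C\mathrm C^{\mathrm T}=\mathrm W\mathrm S_1^2\mathrm W^{\mathrm T}+\mathrm V\mathrm S_2^2\mathrm V^{\mathrm T}$, we have $1\le\|\mathrm S\|^2\le2$. Apply Theorem 1 with tolerance $\epsilon/\|\mathrm S\|^2$. There are enough samples, because

$$4\rho(\mathrm S)\|\mathrm S\|^4=4(\rho_1+\rho_2)\|\mathrm S\|^2\le8(\rho_1+\rho_2).$$

Thus $\|\mathrm C^{\mathrm T}\mathrm C-\mathrm C^{\mathrm T}\mathrm Q^{\mathrm T}\mathrm Q\mathrm C\|\le\epsilon$ with probability at least $1-\delta$. The matrix to be bounded is the upper right block of this difference, so its norm is no larger. ■

The same argument also removes the ambient dimension from Theorem 1. This strengthening is not needed above. It also follows from Martinez-Taboada and Ramdas (2026), who sharpen Minsker (2017) and rely on Lieb's theorem; we borrow their use of $\cosh$.

**Corollary 6.** *In (5), and hence in Theorem 1, $2d$ may be replaced by $2\rho$.*

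*Proof.* Take X as in Lemma 5, with $s^2=\gamma=\lambda$. By (7), $\|\mathrm X_i\mathbf y_0\|_{L_2}\le s\|\mathrm S\mathbf y_0\|$ for a fixed unit vector $\mathbf y_0$. In the proof of Lemma 3, use this bound at the first step. Use it again at the last step, in the form

$$|\mathbf y_0^{\mathrm T}\mathbf y_k|=|\mathbb E[(\mathrm X_{i_k}\mathbf y_0)^{\mathrm T}\mathbf y_{k-1}]|\le s\|\mathrm S\mathbf y_0\|\,\|\mathbf y_{k-1}\|_{L_2}.$$

This gives $|\mathbf y_0^{\mathrm T}\mathbf y_k|\le\|\mathrm S\mathbf y_0\|^2\mu_{n_1}\cdots\mu_{n_r}$. Summing over $\mathbf y_0$ in an orthonormal basis, we get

$$|\operatorname{trace}\mathbb E[\mathrm X_{i_k}\cdots\mathrm X_{i_1}]|\le\rho\,\mu_{n_1}\cdots\mu_{n_r}\qquad(k\ge1).$$

Summing as in (3), now over even $k\ge2$, gives $\mathbb E\operatorname{trace}(\cosh(\theta\mathrm Z)-\mathrm I)\le\rho(M-1)$. The matrix $\cosh(\theta\mathrm Z)-\mathrm I$ is positive semidefinite, with largest eigenvalue $\cosh(\theta\|\mathrm Z\|)-1$. Hence

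$$\mathbb E\,e^{\theta\|\mathrm Z\|}\le2\,\mathbb E\cosh(\theta\|\mathrm Z\|)\le2\big(1+\rho(M-1)\big)\le2\rho M.$$

Use this in place of (4). ■

## 4 Sampling for Matrix Multiplication

The guarantee for matrix products (Magdon-Ismail, 2010, Theorem 4) is Theorem 2 after a change of basis.

**Theorem 7.** *Consider nonzero $\mathrm A\in\mathbb R^{m\times d_1}$ and $\mathrm B\in\mathbb R^{m\times d_2}$, and let $\bar\rho=\rho(\mathrm A)+\rho(\mathrm B)$. Suppose that*

$$p_t\ge\frac\beta{\bar\rho}\left(\frac{\|\mathbf a_t\|^2}{\|\mathrm A\|^2}+\frac{\|\mathbf b_t\|^2}{\|\mathrm B\|^2}\right)\ \text{ for all }t,\qquad r\ge\frac{8\bar\rho}{\beta\epsilon^2}\ln\frac{2(d_1+d_2)}\delta.$$

*Then the bound $\|\mathrm A^{\mathrm T}\mathrm B-(\mathrm Q\mathrm A)^{\mathrm T}\mathrm Q\mathrm B\|\le\epsilon\|\mathrm A\|\|\mathrm B\|$ fails with probability at most $\delta$.*

*Proof.* Take compact SVDs $\mathrm A=\mathrm W\mathrm S_1\mathrm R_1^{\mathrm T}$ and $\mathrm B=\mathrm V\mathrm S_2\mathrm R_2^{\mathrm T}$. Then $\|\mathbf a_t\|=\|\mathrm S_1\mathbf w_t\|$ and $\|\mathbf b_t\|=\|\mathrm S_2\mathbf v_t\|$, so Theorem 2 applies. The error here is the error there multiplied by $\mathrm R_1$ on the left and $\mathrm R_2^{\mathrm T}$ on the right, which does not change its norm. ■
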